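\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,microtype,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{globtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Hi}{\mathbf H_\infty}
\newcommand{\Ha}{\widetilde{\mathbf H}_\infty}
\newcommand{\SD}{\mathsf{SD}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\SE}{\mathsf{SExt}}
\newcommand{\CB}{\mathsf{CB}}
\newcommand{\Samp}{\mathsf{Samp}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\NDH}{\mathsf H_{\mathrm{NP}}}
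\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\F}{\mathbb F}

\title{Extracting Almost All the Entropy of Samplable Sources\\ with Nearly Logarithmic Min-Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ball, Chattopadhyay, Gurumukhani, Shaltiel and Zhao recently showed how to extract $(1-\gamma)k$ bits in polynomial time, with polynomially small error, from samplable distributions of min-entropy $k$. They need $k=n^{\Omega(1)}$ if $\mathsf E$ is hard for exponential size nondeterministic circuits, and $k=\log^a n$, for a large constant $a$, if $\mathsf E$ is hard for exponential size $\Sigma_2$-circuits. We give two polynomial-time constructions under the weaker, nondeterministic assumption. Both allow postselection.

First, for every constant $\delta>0$ and every error $\eps\ge 1/\poly(n)$, we extract $\lfloor k-2\log(1/\eps)\rfloor$ bits whenever $k\ge\log^{1+\delta}n+O(\log n\cdot\log(1/\eps)/\log\log n)$. Thus min-entropy $O(\log^2n/\log\log n)$ suffices for polynomially small error, and $\log^{1+\delta}n$ suffices for error $o(1)$. The entropy loss is that of an optimal seeded extractor.

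Second, for every constant $\gamma>0$, we construct a multiplicative extractor that outputs $k/n^\gamma$ bits. For $k=n^{\Omega(1)}$ this raises the output length from $k^{\Omega(1)}$ to $k^{1-\gamma}$.

The main new idea is an analysis of the lightest-bin protocol that needs $t$-wise independence only up to a polynomially small error, although the events involved have superpolynomially small probability. We also construct a correlation breaker with a long key whose entropy requirement is linear in the number of tamperings.
\end{abstract}

\section{Introduction}

\subsection{Background}

No deterministic function extracts even one bit from every distribution of high min-entropy. Trevisan and Vadhan \cite{TV00} proposed to get around this by assuming only that the distribution comes from an efficient process.

\begin{definition}[Seedless extractors]
A function $\Ext:\zo^n\to\zo^m$ is a \emph{$(k,\eps)$-extractor} for a class of distributions if $\SD(\Ext(X),U_m)\le\eps$ for each $X$ in the class with $\Hi(X)\ge k$. It is a \emph{$(k,\eps)$-multiplicative extractor} if each such $X$ satisfies $\Pr[\Ext(X)=z]\le e^\eps2^{-m}$ for all $z$.
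\end{definition}

\begin{definition}[Samplable distributions with postselection]
The class $\cC_{n,s}$ consists of the distributions $\Samp(\rho)$ on $\zo^n$, where $\rho$ is uniform on the nonempty set $\{\rho:\Post(\rho)=1\}$. Here $\Samp$ is a deterministic circuit, $\Post$ is a nondeterministic circuit, and their sizes sum to at most $s$.
\end{definition}

Ordinary samplable distributions are the case $\Post\equiv1$. Postselection was introduced in \cite{BGDM23}.

\paragraph{The hardness assumption.}
Explicit extractors for these classes imply circuit lower bounds, so known constructions are conditional. We write $\NDH$ for the following standard assumption: there are a language in $\mathsf E=\mathsf{DTIME}(2^{O(n)})$ and a constant $\beta>0$ such that, for all large $n$, no nondeterministic circuit of size $2^{\beta n}$ decides the language on $n$-bit inputs. Hardness for $\Sigma_i$-circuits is the stronger assumption in which the circuits have $\Sigma_i^{\mathrm P}$ oracle gates.

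\paragraph{Previous work.}
The extractor of \cite{TV00} needs min-entropy $(1-\eta)n$, for a small constant $\eta$, and hardness for $\Sigma_6$-circuits. The assumption was reduced to $\NDH$ in \cite{BGDM23}; see also \cite{Sha25a}. Under hardness for $\Sigma_i$-circuits, the threshold was lowered to $n^{1-\Omega(1)}$ in \cite{BSS25} and to $n^\alpha$ in \cite{Sha25b}. Oh and Shaltiel \cite{OS26} extracted one bit with constant error from min-entropy $O(\log n)$, under an incomparable assumption. The work closest to ours is that of Ball, Chattopadhyay, Gurumukhani, Shaltiel and Zhao.\footnote{Four of these authors posted an earlier report on extraction under nondeterministic hardness \cite{BCGZ26}. Our comparisons are only with the later paper \cite{BCGSZ26}.}

\begin{theorem}[\cite{BCGSZ26}]\label{thm:prior}
For all constants $c>1$ and $\alpha,\gamma>0$, the class $\cC_{n,n^c}$ has the following polynomial-time extractors.
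\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Under $\NDH$: one bit, with any constant error, for $k=O(\log n)$.
\item Under $\NDH$: $(1-\gamma)k$ bits, with error $n^{-c}$, for $k\ge n^\alpha$.
\item Under hardness for $\Sigma_2$-circuits: the same for $k\ge\log^an$, where $a$ is a large constant.
\item Under $\NDH$: $k^{\Omega(1)}$ bits, with multiplicative error $n^{-c}$, for $k\ge n^\alpha$.
\end{enumerate}
\end{theorem}

They also obtain (iii) under $\NDH$, but with running time $2^{O(\log^2n/\log k)}$.

\subsection{Our Results}

\subsubsection{Standard (Additive) Extractors}

Our main theorem improves the assumption, the threshold and the output length of (iii). It also implies (ii).

\begin{globtheorem}[many bits from nearly logarithmic min-entropy]\label{thm:main}
Assume $\NDH$. For all constants $c>1$ and $\delta>0$ there is a constant $d$ such that the following holds for all large $n$. Let $n^{-c}\le\eps\le1/2$ and
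\[
 (\log n)^{1+\delta}+d\cdot\frac{\log n\cdot\log(1/\eps)}{\log\log n}\ \le\ k\ \le\ n .
\]
Then $\cC_{n,n^c}$ has a $(k,\eps)$-extractor that runs in time $n^d$ and outputs $m=\lfloor k-2\log(1/\eps)\rfloor$ bits.
\end{globtheorem}

Table~\ref{tab} shows two special cases. The loss of $2\log(1/\eps)$ bits is, up to an additive constant, the least possible for seeded extractors for general sources \cite{RT00}. Error $n^{-\omega(1)}$ faces the black-box barrier of \cite{AASY16}. No extractor exists for $k=o(\log n)$, since a sampler can then store $2^k$ strings that share their first output bit.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\caption{Polynomial-time extractors for $\cC_{n,n^c}$. The constants $\alpha,\gamma,\delta\in(0,1)$ are arbitrary.}\label{tab}
\medskip
\begin{tabular}{|l|c|c|c|c|}\hline
Reference&Hardness&Threshold $k$&Output $m$&Error $\eps$\\\hline
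\cite{BCGSZ26}&$\NDH$&$O(\log n)$&$1$&$\Theta(1)$\\
\cite{BCGSZ26}&$\NDH$&$n^\alpha$&$(1-\gamma)k$&$n^{-c}$\\
\cite{BCGSZ26}&$\Sigma_2$&$\log^an$&$(1-\gamma)k$&$n^{-c}$\\
\textbf{Theorem~\ref{thm:main}}&$\NDH$&$O(\log^2n/\log\log n)$&$k-2\log(1/\eps)$&$n^{-c}$\\
\textbf{Theorem~\ref{thm:main}}&$\NDH$&$\log^{1+\delta}n$&$k-2\log(1/\eps)$&$2^{-\log^\delta n}$\\\hline\hline
\cite{BCGSZ26}&$\NDH$&$n^\alpha$&$k^{\Omega(1)}$&$n^{-c}$, multiplicative\\
\textbf{Theorem~\ref{thm:mult}}&$\NDH$&$n^\alpha$&$k^{1-\gamma}$&$n^{-c}$, multiplicative\\\hline
\end{tabular}
\end{table}

We do not reach the optimal threshold $k=O(\log n)$. Extracting almost all the entropy there remains open, and Theorem~\ref{thm:main} does not subsume the one-bit result (i).

\subsubsection{Multiplicative Extractors}

A multiplicative extractor keeps negligible probabilities negligible, which is what key generation requires \cite{AASY16,Sha25a}. A part of the proof of Theorem~\ref{thm:main} also improves (iv).

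\begin{globtheorem}[multiplicative extractors with long output]\label{thm:mult}
Assume $\NDH$. For all constants $c>1$ and $0<\gamma<1$ there is a constant $d$ such that, for all large $n$ and all $n^\gamma\le k\le n$, the class $\cC_{n,n^c}$ has a $(k,n^{-c})$-multiplicative extractor that runs in time $n^d$ and outputs $\lfloor k/n^\gamma\rfloor$ bits.
\end{globtheorem}

\section{Overview of the Techniques}

This section is informal, and the proofs do not depend on it.

\subsection{Proof Overview for Additive Extractors}

We keep the outline of \cite{BCGSZ26}. The source is hashed into $R=\poly(n)$ rows, many of which are \emph{good}, meaning that they have almost full entropy. A correlation breaker makes any $t$ good rows nearly independent. Feige's lightest-bin protocol \cite{Fei99}, which Li \cite{Li13} brought to extractor constructions, then selects a few rows, among them a good one.

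\paragraph{The obstacle.}
The protocol throws the rows into $T$ bins, and one must show that every bin receives good rows. A moment bound does this, given accurate estimates of the probability that $t$ given good rows all fall in a given bin. This probability is $T^{-t}=n^{-\omega(1)}$, whereas the rows are independent only up to an additive error $\eta=1/\poly(n)$. In \cite{BCGSZ26} the error is either made smaller than $T^{-t}$, which takes superpolynomial time, or made relative, which uses $\Sigma_2$-hardness.

\paragraph{Polynomially small error suffices.}
We compute the bin of a row by applying a second, stronger generator $K$ to it. Call a tuple of good rows \emph{heavy} if the value it takes is several times likelier than it would be under the uniform distribution, and \emph{light} otherwise. A given tuple is heavy with probability about $\eta$. On light values the density is bounded. This lets us show that, for a light tuple, landing in a given bin is nearly independent of \emph{every} event that a small nondeterministic circuit recognizes.

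We have no such control over heavy tuples. However, suppose a bin contains a heavy tuple. Adding the rows of that tuple one at a time, we find a light tuple in the bin that is within one row of containing a heavy one. Call such a tuple \emph{critical}. A nondeterministic circuit can recognize critical tuples, and a given tuple is critical with probability about $2^{O(t)}R\eta$. So the expected number of light critical tuples in a bin is about $(R/T)^{O(t)}R\eta$. This is small for a suitable $\eta=1/\poly(n)$, as long as $(R/T)^t\le\poly(n)$. It is therefore enough to count light tuples in the moment bound.

\paragraph{Lowering the threshold.}
One round of selection reduces $R$ rows to $R^{O(1/t)}$. For $t=\log^{\Omega(1)}n$, a constant number of rounds leaves polylogarithmically many. We then merge $t$ rows at a time, and a constant number of further rounds leaves one row. Each round raises the circuit size to a constant power, so the total time is polynomial. Each round needs only $O(t\log n)$ bits of entropy, because our correlation breaker saves entropy by using a long key, which the generator supplies. The last row yields a short seed. We output this seed together with a hash of the source that the seed selects.

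\subsection{Proof Overview for Multiplicative Extractors}

Selection can fail with small probability, but merging has no failure event. When $k=n^{\Omega(1)}$ we can merge $n^{\Omega(1)}$ rows at a time. A constant number of merging rounds then leaves one row, and selection is not needed.

\subsection{Organization}

Section~\ref{sec:prelim} states the results we cite. Section~\ref{sec:transfer} derives the one inequality through which we use hardness. Section~\ref{sec:cb} constructs the correlation breaker. Sections~\ref{sec:tables} and~\ref{sec:select} treat merging and selection, and Section~\ref{sec:final} proves the two theorems.

\section{AI Use Statement}

This paper, including its proofs, was produced by an AI system.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Logarithms are to base $2$, $\SD$ is statistical distance, and $a\wedge b=\min\{a,b\}$. An expectation over a string is uniform unless stated otherwise. Circuit size counts input, output and witness bits. Size parameters $s$ are always sufficiently large. In a bound $\poly(s)$, the exponent depends at most on the hard language in $\NDH$.

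For an $a$-bit random variable $A$ and any random variable $Z$, put
\[
 \Delta(A\mid Z)=\SD\bigl((A,Z),(U_a,Z)\bigr),\qquad
 \Ha(A\mid Z)=-\log\sum_z\max_y\Pr[A=y,Z=z],
\]
where $U_a$ is independent of $Z$. The min-entropy $\Hi(A)$ is the case of constant $Z$. We use two standard facts: $2^{-\Ha(A\mid Z)}\le2^{-a}+\Delta(A\mid Z)$, and appending $b$ bits to $Z$ lowers $\Ha(A\mid Z)$ by at most $b$.

\subsection{Seeded extractors}

The following is the strong extractor of \cite{GUV09}, in the average-case form given by \cite{DORS08}.

\begin{theorem}\label{thm:guv}
There is a constant $C$ such that, whenever $C\log(N/\eps_0)\le r\le a\le N/3$, there is a $\poly(N)$-time function $\SE_a:\zo^N\times\zo^r\to\zo^a$ with the following property. If $\Ha(A\mid Z)\ge3a$ and $S$ is uniform and independent of $(A,Z)$, then $\Delta(\SE_a(A,S)\mid Z,S)\le\eps_0$.
\end{theorem}

For $w,x\in\zo^n$, let $h^a_w(x)$ be the first $a$ bits of the product $wx$ in $\F_{2^n}$.

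\begin{lemma}[Leftover hash lemma]\label{lem:lhl}
Let $0\le q\le m\le n$, and let $V$ be a $q$-bit function of $X\in\zo^n$ with $\Pr[V=v]\le(1+\eta)2^{-q}$ for all $v$. Then
\[
 \E_w\SD\bigl((V,h_w^{m-q}(X)),U_m\bigr)\le\tfrac12\sqrt{\eta+2^{m-\Hi(X)}}.
\]
\end{lemma}
\begin{proof}
The expected collision probability is at most $2^{-\Hi(X)}+(1+\eta)2^{-m}$. A distribution on $m$ bits with collision probability $\pi$ is within $\frac12\sqrt{2^m\pi-1}$ of uniform. Apply Jensen's inequality.
\end{proof}

\subsection{Approximate counting and pseudorandomness}

\begin{theorem}[\cite{GS86}; see {\cite[Section 4]{BCGSZ26}}]\label{thm:gs}
For all $s$ and $0<\lambda\le1$ there is a nondeterministic circuit of size $\poly(s/\lambda)$ with the following behavior. Its input is a nondeterministic circuit $D$ of size at most $s$ and an integer $j\in[2^s]$. It accepts if $D$ accepts at least $j$ inputs, and rejects if $D$ accepts fewer than $e^{-\lambda}j$ inputs.
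\end{theorem}

The next generator is a composition of those of Shaltiel \cite{Sha25a} and of Dermer and Shaltiel \cite{DS26}.

\begin{theorem}[Seed-extending multiplicative generator {\cite[Lemma 12.1]{BCGSZ26}}]\label{thm:prg}
Assume $\NDH$. There is a constant $C\ge1$ such that, if $0<\xi\le1/S$ and $C\log(1/\xi)\le L\le S$, there is a $\poly(S)$-time function $G_0:\zo^r\to\zo^L$, with $r\le C\log(1/\xi)$, whose output begins with its input and which satisfies
\[
 \Pr[D(G_0(U_r))=1]\le e^{1/S}\Pr[D(U_L)=1]+\xi
\]
for all nondeterministic circuits $D$ of size $S$.
\end{theorem}

We assume $\NDH$ from now on, except in Section~\ref{sec:cb}, which is unconditional.

\section{Fooling sums and maximums}\label{sec:transfer}

\begin{definition}
An \emph{expression of size $s$} is a function
\[
 \phi(u)=\theta\cdot\mathsf Q^1_{v_1}\cdots\mathsf Q^r_{v_r}D(u,v_1,\dots,v_r),\qquad r\le5 .
\]
Here $\theta>0$ is real, $D$ is a $\zo$-valued nondeterministic circuit of size at most $s$, and each $\mathsf Q^i$ is a sum or a maximum over all strings of some length.
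\end{definition}

For example, let $X\in\cC_{n,s}$ and let $D'$ be a nondeterministic circuit of size $s$. Then $\Pr[D'(u,X)=1]$ is an expression of size $\poly(s)$. It has one sum, over $\rho$, and $\theta=1/|\Post^{-1}(1)|$.

The next lemma iterates the argument of \cite[Lemma 8.1]{BCGSZ26}.

\begin{lemma}\label{lem:cert}
Let $\phi$ be an expression of size $s$ with $\theta=1$, and let $0<\lambda\le1$. There is a nondeterministic circuit $A(u,j)$ of size $\poly(s/\lambda)$ that, for $j\in[2^s]$, accepts if $j\le\phi(u)$ and rejects if $j>e^\lambda\phi(u)$.
\end{lemma}
\begin{proof}
Use induction on $r$. For $r=0$, accept when $j=1$ and $D$ accepts. Otherwise let $A'(u,v_1,j)$ be the circuit for the inner expression, with parameter $\lambda/2$. If $\mathsf Q^1$ is a maximum, guess $v_1$ and run $A'$. If it is a sum, the number of pairs $(v_1,j')$ accepted by $A'(u,\cdot,\cdot)$ lies between $\phi(u)$ and $e^{\lambda/2}\phi(u)$. Apply Theorem~\ref{thm:gs} to this circuit with parameter $\lambda/2$.
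\end{proof}

Since $\phi\le2^s$, the lemma extends to all positive integers $j$ by rejecting those above $2^s$.

\begin{lemma}[Transfer]\label{lem:transfer}
There are constants $0<\kappa<1$ and $C_0\ge1/\kappa$ such that, for $C_0\log s\le\ell\le s$ and $M\le s$, there is a $\poly(s)$-time function $G:\zo^\ell\to\zo^M$ with the following property. For every expression $\phi(\sigma,w)$ of size $s$ and every $B>0$,
\begin{equation}\label{eq:transfer}
 \E_\sigma\bigl[\phi(\sigma,G(\sigma))\wedge B\bigr]\le(1+1/s)\E_{\sigma,w}\bigl[\phi(\sigma,w)\wedge B\bigr]+B\,2^{-\kappa\ell}.
\end{equation}
\end{lemma}

We call $G$ an \emph{$s$-generator}. Note that $2^{-\kappa\ell}\le1/s$.

\begin{proof}
Let $\lambda=1/(4s)$, and let $S=\poly(s)$ exceed both $4s$ and the size bound in Lemma~\ref{lem:cert}. Set $\kappa=1/(2C)$, with $C$ from Theorem~\ref{thm:prg}, and choose $C_0$ so that $2^{-\kappa\ell}\le1/S$. Take $G_0$ with $\xi=2^{-\kappa\ell}$ and $L=\ell+M$. Let $G(\sigma)$ be the last $M$ bits of $G_0$ applied to a prefix of $\sigma$.

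By scaling $B$, assume $\theta=1$. Fix $j$ and the unused bits of $\sigma$, apply Theorem~\ref{thm:prg} to $A(\cdot,j)$, and average over the unused bits. This gives
\[
 \Pr_\sigma[\phi(\sigma,G(\sigma))\ge j]\le e^{1/S}\Pr_{\sigma,w}[e^\lambda\phi(\sigma,w)\ge j]+2^{-\kappa\ell}.
\]
Put $j=\lceil y\rceil$ and integrate over $y\in(0,B]$. As $\phi$ is integer-valued, the left side becomes the left side of \eqref{eq:transfer}. The right side becomes at most $e^{1/S+\lambda}\E[\phi\wedge B]+B2^{-\kappa\ell}$, and $e^{1/S+\lambda}\le1+1/s$.
\end{proof}

The inequality \eqref{eq:transfer} is one-sided. For short outputs it implies a two-sided estimate, which extends to many coordinates with only a linear loss.

\begin{corollary}\label{cor:fibre}
Let $K:\zo^\ell\to\zo^{\log T}$ be an $s'$-generator with $s'\ge s^2$ and $s'\ge16uT^2$. Let $\psi=\phi\wedge4$, where $\phi(v_1,\dots,v_u)$ is an expression of size $s$ in $u$ variables of $\ell$ bits each. Then, for every $z$,
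\[
 \Bigl|\,T^u\E_v\bigl[\psi(v)\,\ind[K(v_1)=\dots=K(v_u)=z]\bigr]-\E_v\psi(v)\Bigr|\le16uT^2/s'.
\]
\end{corollary}
\begin{proof}
First let $u=1$. Applying \eqref{eq:transfer} to $\phi(\sigma)\ind[w=z']$ gives $\E[\psi\,\ind[K=z']]\le\E[\psi]/T+8/s'$ for every $z'$. The $T$ left sides sum to $\E\psi$, so each is also at least $\E[\psi]/T-8T/s'$. With $\chi=T\,\ind[K=z]$ and $\tau=8T^2/s'$, we obtain $|\E[\chi\psi]-\E\psi|\le\tau$. In particular $\E\chi\le1+\tau$.

For general $u$, delete the factors $\chi(v_i)$ from $\E[\psi\prod_i\chi(v_i)]$ one at a time. Fixing all but one variable of $\phi$ leaves an expression of size $s$. So each deletion changes the value by at most $(1+\tau)^{u}\tau\le2\tau$.
\end{proof}

\section{A correlation breaker with a long key}\label{sec:cb}

\begin{definition}
A function $\CB:\zo^n\times\zo^M\times[R]\to\zo^\ell$ is a \emph{$(t,k_0)$-correlation breaker} if the following holds. Let $\Hi(X)\ge k_0$, and let the key $W\in\zo^M$ be uniform and independent of $X$. Then for every $i\in[R]$, every $J\subseteq[R]\setminus\{i\}$ with $|J|\le t$, and all functions $f_j:\zo^M\to\zo^M$,
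\[
 \Delta\bigl(\CB(X,W,i)\bigm|W,\ (\CB(X,f_j(W),j))_{j\in J}\bigr)\le2^{-\ell}.
\]
\end{definition}

\begin{lemma}\label{lem:cb}
There is a constant $C$ with the following property. Let $t,L,R\ge2$ and $h$ be integers with $L^h\ge(2t\lceil\log R\rceil)^2$. Suppose that $\ell\ge\log n+Ch\log(Lt)$ and $CLt\ell\le n$. Then there is a $(t,CLt\ell)$-correlation breaker with key length $M\le CL\ell(t+3)^{h+3}$ and running time $\poly(n,M,L^h)$.
\end{lemma}

This is a correlation breaker with advice, a notion originating in \cite{CGL20}. The ingredients are known: alternating extraction \cite{DP07}, a tree of independence-preserving mergers \cite{CS16,CL16,Li17}, and cover-free families \cite{KS64}. Recycling entropy in such constructions is an idea of Li \cite{Li19}. Here each level of the tree has its own block of the key, so no entropy of $X$ is lost between levels.

\subsection{Construction}

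Set $\eps_0=2^{-2\ell}$, $r=C'\ell$ for a large absolute constant $C'$, and $b=4L(t+1)r$. The key consists of blocks $B_0,\dots,B_h$, where $B_j$ has length $(t+3)b\,(t+2)^j$. The hypothesis on $\ell$ gives $\log M\le\log r+\ell$. Hence Theorem~\ref{thm:guv} supplies all extractors below, with seed length $r$ and error $\eps_0$. We prove the lemma for $\Hi(X)\ge b$.

Let $p$ be a power of two with $t\lceil\log R\rceil<p\le2t\lceil\log R\rceil$. Assign to the indices $i\in[R]$ distinct polynomials over $\F_p$ of degree less than $\lceil\log R\rceil$, and let $\Lambda_i\subseteq\F_p^2$ be their graphs. Two graphs share fewer than $\lceil\log R\rceil$ points, so none is covered by $t$ others. Identify $\F_p^2$ with some of the leaves of the complete $L$-ary tree of height $h$. On input $x$, a key and an index $i$, each node receives an $r$-bit value.
\begin{itemize}
\item \textbf{Leaves.} Let $T_0$ be the first $r$ bits of $B_0$, and put
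\[
 P_{\rm early}=\SE_r(x,T_0),\qquad T'=\SE_r(B_0,P_{\rm early}),\qquad P_{\rm late}=\SE_r(x,T').
\]
Leaves in $\Lambda_i$ receive $P_{\rm late}$, and the others receive $P_{\rm early}$.
\item \textbf{A node of height $j\ge1$.} Let its children have values $P_1,\dots,P_L$, and put $Q_c=\SE_b(B_j,P_c)$. Let $T_1$ be the first $r$ bits of $Q_1$, and continue with
\[
 S_c=\SE_r(x,T_c),\qquad T_{c+1}=\SE_r(Q_{c+1},S_c).
\]
The node receives $S_L$.
\end{itemize}
The output is the first $\ell$ bits of the value of the root. The key length and running time are as claimed.

\subsection{Analysis}

Fix $X$, $i$, $J$ and the functions $f_j$. For a variable $A$ of the \emph{honest} run on $(X,W,i)$, let $A^*$ be the tuple of its versions in the runs on $(X,f_j(W),j)$, and let $\bar A=(A,A^*)$.

A \emph{history} is a random variable $Z$ conditioned on which $X$ and $W$ are independent. Functions of $(X,Z)$ form the \emph{$X$-side}, and functions of $(W,Z)$ form the \emph{$W$-side}. Appending a variable of one side to $Z$ gives another history, and does not change the conditional distribution of the other side. The following claim is a form of the independence-merging lemma of \cite{CL16,CGL21}.

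\begin{claim}\label{clm:step}
Let $Z$ be a history with $\bar A$ on one side and $\bar S$ on the other. Let $O=\SE_a(A,S)$ in every run.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $\Ha(A\mid Z)\ge3a$, then $\Delta(O\mid Z,\bar S)\le\Delta(S\mid Z)+\eps_0$.
\item If $\Ha(A\mid Z)\ge(t+3)a$, then $\Delta(O\mid Z,\bar S,O^*)\le\Delta(S\mid Z,S^*)+\eps_0$.
\item If $\Ha(A\mid Z,A^*)\ge3a$, then $\Delta(O\mid Z,\bar S,O^*)\le\Delta(S\mid Z)+\eps_0$.
\end{enumerate}
\end{claim}
\begin{proof}
The left side of (a) is the expectation, over $(z,\sigma)\sim(Z,S)$, of the distance from uniform of $\SE_a(A,\sigma)$ given $Z=z$. Replacing $S$ by an independent uniform seed changes this by at most $\Delta(S\mid Z)$ and makes it at most $\eps_0$.

For (b), apply (a) to the history $(Z,S^*,O^*)$. Once $S^*$ is known, $O^*$ is on the side of $A$. So it costs $A$ at most $ta$ bits and does not affect $S$. For (c), apply (a) to the history $(Z,A^*)$, and note that $A^*$ and $S^*$ determine $O^*$.
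\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cb}]
Choose a leaf in $\Lambda_i\setminus\bigcup_{j\in J}\Lambda_j$. Call it and its ancestors \emph{special}. Put $e_j=3(2L)^j\eps_0$. We show that the value $P$ of any node of height $j$ satisfies $\Delta(P\mid W)\le e_j$, and that $\Delta(P\mid W,P^*)\le e_j$ if the node is special. This suffices, since $e_h\le2^{-\ell}$.

\emph{Leaves.} Append $\bar T_0$, $\bar P_{\rm early}$ and $\bar T'$ to the empty history in turn, using (a) each time. When $P_{\rm early}$ or $P_{\rm late}$ is produced it is on the $X$-side, so we may also condition on $W$. This gives $\Delta(P_{\rm early}\mid W)\le\eps_0$ and $\Delta(P_{\rm late}\mid W,\bar P_{\rm early})\le3\eps_0$. At the special leaf, $P=P_{\rm late}$ and $P^*=P^*_{\rm early}$.

\emph{A node of height $j\ge1$.} Start from the history $Z=(\bar B_0,\dots,\bar B_{j-1})$, which is a function of $W$. The $\bar P_c$ are on the $X$-side, and
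\[
 \Ha(B_j\mid Z)\ge(t+3)b\Bigl((t+2)^j-(t+1)\sum_{j'<j}(t+2)^{j'}\Bigr)=(t+3)b .
\]
Let $Z_0=(Z,\bar P_1,\dots,\bar P_L)$. Given $(Z,\bar P_c)$, the variable $\bar Q_c$ is on the $W$-side, so it is independent of the rest of $Z_0$. By induction and (a), $\Delta(Q_c\mid Z_0)\le e_{j-1}+\eps_0$ for every $c$. By (b), $\Delta(Q_c\mid Z_0,Q_c^*)\le e_{j-1}+\eps_0$ if child $c$ is special.

Add independent auxiliary randomness to the $W$-side. Using it, couple each $Q_c$ with a $W$-side variable $Q_c'$ that is exactly uniform given $Z_0$, and also given $(Z_0,Q_c^*)$ if child $c$ is special. We can do this with $\Pr[Q'_c\ne Q_c]\le e_{j-1}+\eps_0$. Use the $Q'_c$ in the honest run, leaving the other runs unchanged. This alters $S_L$ with probability at most $L(e_{j-1}+\eps_0)$.

Now append the messages $\bar T_1,\bar S_1,\dots,\bar T_L$ to $Z_0$ in order. Counting the $\bar P_c$, the $X$-side reveals at most $2L(t+1)r$ bits, and the $W$-side messages have at most $L(t+1)r$ bits. So $X$ and every $Q_c'$ keep conditional min-entropy at least $(t+3)r$ throughout. For a special child this holds even given $Q_c^*$.

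The message $T_1$ is uniform given $Z_0$. By (a), each later message, up to $S_L$, is close to uniform given the preceding history, and the error grows by $\eps_0$ per message. If child $c$ is special, the same bound holds for $T_c$ when $T_c^*$ is also given. This is immediate for $c=1$ and follows from (c) otherwise. By (b), it then holds for each later message given its own tampered versions.

Finally, $\bar S_L$ is on the $X$-side of the last history, so we may condition on $W$ and discard the messages. The total error is at most $L(e_{j-1}+\eps_0)+2L\eps_0\le e_j$.
\end{proof}

\section{Decorrelating and merging rows}\label{sec:tables}

After a round of selection, the positions of the good rows depend on the sample. We keep track of them with a marking, which appears only in the analysis.

\begin{definition}
An \emph{$(R,g,\ell,s)$-table} for $X\in\cC_{n,s}$ consists of rows $Y_1,\dots,Y_R:\zo^n\to\zo^\ell$ and a marking $x\mapsto\Gamma(x)\subseteq[R]$, all computed by one deterministic circuit of size at most $s$, such that $|\Gamma(X)|=g$ with probability one and
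\[
 \Pr[Y_i(X)=y,\ i\in\Gamma(X)]\le s\,2^{-\ell}\qquad\text{for all $i$ and $y$}.
\]
The table is \emph{$t$-ready} if $\ell\ge C_1\log s$, $t\le s$, and we have a $(t,k_0)$-correlation breaker with index set $[R]$, output length $\ell$ and running time at most $s$, where $\Hi(X)\ge k_0+(t+2)\ell$.
\end{definition}

Here $C_1$ is a sufficiently large constant that depends only on the hard language. We usually omit the argument $X$, and we write
\[
 \ell'=\lfloor\kappa\ell/2\rfloor .
\]
In each lemma below, the new rows are computed from $x$ and the old rows in time $\poly(s)$, by an algorithm that depends on neither $X$ nor $\Gamma$. In each proof, $s'$ denotes a sufficiently large fixed power of $s$, at least $s^8$.

\subsection{The first table}

The following is a weak form of \cite[Lemma 11.1]{BCGSZ26}. Note that $R$ does not depend on $\ell$.

\begin{lemma}\label{lem:first}
For $s\ge n$ there is a power of two $R\le\poly(s)$ such that the following holds for every $\ell\le n/3$. There are rows that, suitably marked, form an $(R,R/2,\ell,\poly(s))$-table for every $X\in\cC_{n,s}$ with $\Hi(X)\ge3\ell$.
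\end{lemma}
\begin{proof}
Take an $s'$-generator $G$ with seed length $\log R=\lceil C_0\log s'\rceil$ and $n$ output bits. The row indexed by $\sigma$ is $h^\ell_{G(\sigma)}$. Let $\phi(w)=2^\ell\max_y\Pr[h_w^\ell(X)=y]$. Lemma~\ref{lem:lhl} with $q=\eta=0$ gives $\E_w\phi\le2$. So $\E_\sigma[\phi(G(\sigma))\wedge8]\le4$ by \eqref{eq:transfer}, and at least half of the seeds have $\phi(G(\sigma))<8$. Mark a fixed set of $R/2$ of these.
\end{proof}

\subsection{Decorrelation}

We expand each row into a key for the correlation breaker. The analysis cannot evaluate the generator on the other rows, so it maximizes over their keys. This idea comes from \cite{BDL22,BD25,BCGSZ26}, where a prover supplies those keys.

\begin{lemma}\label{lem:decor}
Given a $t$-ready $(R,g,\ell,s)$-table, there are new rows $V_1,\dots,V_R$ of length $\ell'$ with the following property. Let $i\in I\subseteq[R]$ with $|I|\le t$, and let $F$ be either of the events $\{i\in\Gamma\}$ and $\{I\subseteq\Gamma\}$. Then
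\begin{equation}\label{eq:decor}
 \sum_v\max_y\Pr[V_i=y,\ V_{I\setminus\{i\}}=v,\ F]\le2^{-\ell'}\bigl(\Pr[F]+s^{-7}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Let $\CB'$ be the first $\ell'$ output bits of the correlation breaker, and let $G:\zo^\ell\to\zo^M$ be an $s'$-generator. Define $V_i(x)=\CB'(x,G(Y_i(x)),i)$.

Write $J=I\setminus\{i\}$ and $F_{\sigma,p}=F\cap\{Y_i=\sigma,\ Y_J=p\}$. Consider
\[
 \phi(\sigma,w)=2^\ell\sum_p\ \max_{(w_j)_{j\in J}}\ \sum_v\ \max_y\ \Pr\bigl[F_{\sigma,p},\ \CB'(X,w,i)=y,\ (\CB'(X,w_j,j))_{j\in J}=v\bigr].
\]
This is an expression of size $\poly(s)$, and it does not involve $G$. It satisfies $\phi(\sigma,w)\le2^\ell\Pr[F,Y_i=\sigma]\le s$. The left side of \eqref{eq:decor} is at most $\E_\sigma\phi(\sigma,G(\sigma))$: split $F$ into the events $F_{\sigma,p}$ and choose $w_j=G(p_j)$.

Next we bound $\E_{\sigma,w}\phi$. The events $F_{\sigma,p}$ of probability below $2^{-(t+2)\ell}$ contribute at most $2^{-\ell}$ in total. Conditioned on any other $F_{\sigma,p}$, the source has min-entropy at least $k_0$, and the maximizing $w_j$ are functions of $w$. So the correlation breaker bounds the contribution of this event by $\Pr[F_{\sigma,p}](2^{-\ell'}+2^{-\ell})$. Hence $\E\phi\le2^{-\ell'}\Pr[F]+2^{1-\ell}$.

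By \eqref{eq:transfer} with $B=s$, the left side of \eqref{eq:decor} is at most
\[
 (1+1/s')\bigl(2^{-\ell'}\Pr[F]+2^{1-\ell}\bigr)+s2^{-\kappa\ell}.
\]
This proves \eqref{eq:decor}, because $\ell'\le\kappa\ell/2$ and $\ell\ge C_1\log s$.
\end{proof}

\subsection{Merging}

\begin{lemma}\label{lem:merge}
A $t$-ready $(R,g,\ell,s)$-table for $X$ with $g\ge1$ yields a $(\lceil R/t\rceil,1,\ell',\poly(s))$-table for $X$.
\end{lemma}
\begin{proof}
Partition $[R]$ into $\lceil R/t\rceil$ groups of size at most $t$. The new row for group $I$ is $\bigoplus_{j\in I}V_j$. Mark the first group that meets $\Gamma$. Once $V_{I\setminus\{i\}}$ is fixed, the XOR determines $V_i$. So \eqref{eq:decor} with $F=\{i\in\Gamma\}$, summed over $i\in I$, gives
\[
 \Pr\Bigl[\bigoplus_{j\in I}V_j=y,\ I\cap\Gamma\ne\emptyset\Bigr]\le2t\,2^{-\ell'}.\qedhere
\]
\end{proof}

\section{The lightest bin under nondeterministic hardness}\label{sec:select}

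This section contains the main step of the paper.

\begin{lemma}[Selection]\label{lem:select}
Let $R,g,D$ be powers of two with $D<R$, and put $\mu=gD/R$. Let $t$ be even, with $2\le t\le\mu$ and $(4D)^{2t}\le s$. Suppose that
\[
 \zeta:=2R\,(4t/\mu)^{t/2}+1/s\le1/2 .
\]
Then a $2t$-ready $(R,g,\ell,s)$-table for $X$ yields a $(D,\mu/2,\ell',\poly(s))$-table for $X$ conditioned on an event of probability at least $1-\zeta$.
\end{lemma}

\subsection{Construction}

Compute the rows $V_i$ of Lemma~\ref{lem:decor}, with $2t$ in place of $t$. Put $T=R/D$, and let $K:\zo^{\ell'}\to\zo^{\log T}$ be an $s'$-generator. Here $s'$ is chosen after the $V_i$ are fixed, so that Corollary~\ref{cor:fibre} applies to the expressions in Step~2 below. None of those expressions involves $K$.

Place row $i$ in bin $K(V_i)$, and choose the first bin of minimum size. It holds at most $D$ rows. List the $V_i$ in this bin in order, and pad the list to length $D$ with zero rows.

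\subsection{Analysis}

Fix a bin $z$. Let $\cZ=\{i\in\Gamma:K(V_i)=z\}$ and $N=|\cZ|$, and put $\nu=s^{-4}$. Steps 1--4 bound $\Pr[N<\mu/2]$. All sets $I,J\subseteq[R]$ in these steps have size at most $2t$.

\paragraph{Step 1: Heavy, light and critical sets.}
Define the density
\[
 p_I(v)=2^{\ell'|I|}\Pr[V_I=v,\ I\subseteq\Gamma].
\]
Its mean is $\Pr[I\subseteq\Gamma]\le1$. By \eqref{eq:decor}, $\E_v\max_{v_i}p_I\le\E p_I+s^{-7}$ for every $i\in I$. Hence averaging $p_I$ over coordinate $i$ moves it by at most $2s^{-7}$ in $L_1$. Averaging is an $L_1$ contraction, so $\|p_I-\E p_I\|_1\le4ts^{-7}$. It follows that
\begin{equation}\label{eq:heavy}
 \E_v\bigl[p_I\,\ind[p_I>2]\bigr]\le2\E_v(p_I-\E p_I)_+\le4ts^{-7}.
\end{equation}

For each size $|I|$, the function $(I,v)\mapsto p_I(v)$ is an expression of size $\poly(s)$. Lemma~\ref{lem:cert} with $\lambda=1/2$ gives a nondeterministic circuit $H(I,v)$ of size $\poly(s)$ that accepts if $p_I(v)\ge4$ and rejects if $p_I(v)\le2$. Fix one such circuit. For a sample $x$, call a set $I\subseteq\Gamma(x)$
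\begin{itemize}[itemsep=0pt]
\item \emph{heavy} if $H(I,V_I(x))=1$, and \emph{light} otherwise;
\item \emph{critical} if some heavy set $J$ has $|J\setminus I|\le1$.
\end{itemize}
Each of these three events includes the condition $I\subseteq\Gamma$. The empty set is always light. A nondeterministic circuit of size $\poly(s)$ recognizes the event that $I$ is critical, by guessing $J$. A heavy set is critical, so \eqref{eq:heavy} and a union bound over $J$ give
\begin{equation}\label{eq:crit}
 \Pr[I\text{ heavy}]\le\Pr[I\text{ critical}]\le4^t(R+1)\cdot4ts^{-7}\le\nu .
\end{equation}
The last inequality uses $R\le s$ and $4^t\cdot4t\le16^t\le s$.

\paragraph{Step 2: Light sets land in the bin at the right rate.}
Let $F$ be either of the events $\{I\subseteq\Gamma\}$ and $\{I\text{ critical}\}$. We claim that
\begin{equation}\label{eq:rate}
 \Bigl|\,T^{|I|}\Pr[F,\ I\text{ light},\ I\subseteq\cZ]-\Pr[F,\ I\text{ light}]\,\Bigr|\le\nu .
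\end{equation}
Put $f(v)=2^{\ell'|I|}\Pr[V_I=v,\ F]$, so that $f\le p_I$. The two probabilities in \eqref{eq:rate} are the means of $f(v)(1-H(I,v))$, with and without the factor $\ind[K(v_i)=z\text{ for all }i\in I]$. Wherever $H$ rejects we have $f<4$. Therefore
\[
 f\cdot(1-H)=(f\wedge4)-\bigl((fH)\wedge4\bigr).
\]
Both $f$ and $fH$ are expressions of size $\poly(s)$. Applying Corollary~\ref{cor:fibre} to each gives total error at most $64tT^2/s'\le\nu$, which proves \eqref{eq:rate}.

Let $N_u$ be the number of light subsets of $\cZ$ of size $u$. Let $\Xi$ be the number of subsets of $\cZ$, of size at most $2t$, that are both light and critical. We have $\sum_{|I|=u}\Pr[I\subseteq\Gamma]=\binom gu$ and $\binom RuT^{-u}\le D^u/u!$. So \eqref{eq:crit} and \eqref{eq:rate} give
\begin{equation}\label{eq:counts}
 \sum_{u=0}^t\Bigl|\E N_u-\binom guT^{-u}\Bigr|\le6\nu D^t,\qquad \E\Xi\le6\nu D^{2t}.
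\end{equation}

\paragraph{Step 3: A pointwise inequality.}
Expand $(y-\mu)^t=\sum_{u=0}^tc_u\binom yu$. The coefficient $c_u$ is the $u$th forward difference of the left side at $0$. Since $t\le\mu$, we have $|c_u|\le(2\mu)^t$. We claim that every sample satisfies
\begin{equation}\label{eq:pointwise}
 \ind[N<\mu/2]\le(2/\mu)^t\sum_{u=0}^tc_uN_u+(16^t+1)\,\Xi .
\end{equation}

Suppose first that $\cZ$ has no heavy subset of size at most $t$. Then $N_u=\binom Nu$ for $u\le t$, so the sum equals $(N-\mu)^t$. As $t$ is even, \eqref{eq:pointwise} follows.

Suppose instead that $J\subseteq\cZ$ is heavy and $|J|\le t$. Take any light $I\subseteq\cZ$ with $|I|\le t$, and add the elements of $J\setminus I$ to it one at a time. The last set of this chain is critical. Let $I'$ be the first critical set of the chain. Then $I'$ is light. This is clear if $I'=I$. Otherwise, if $I'$ were heavy, its predecessor in the chain would already be critical.

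Thus every light subset of $\cZ$ of size at most $t$ lies inside a set counted by $\Xi$. This gives $\sum_{u\le t}N_u\le4^t\Xi$, and taking $I=\emptyset$ gives $\Xi\ge1$. The right side of \eqref{eq:pointwise} is therefore at least $-16^t\Xi+(16^t+1)\Xi\ge1$.

\paragraph{Step 4: The moment bound.}
Let $N'$ be binomial with $g$ trials and success probability $1/T$. Then $\E N'=\mu$ and $\E\binom{N'}u=\binom guT^{-u}$. For $0<\theta\le1$ we have $\E e^{\pm\theta(N'-\mu)}\le e^{\mu\theta^2}$, and $y^t\le(t/(e\theta))^t(e^{\theta y}+e^{-\theta y})$ for all real $y$. Taking $\theta=\sqrt{t/\mu}$ gives $\E(N'-\mu)^t\le2(t\mu)^{t/2}$. Now take expectations in \eqref{eq:pointwise} and use \eqref{eq:counts}:
\begin{align*}
 \Pr[N<\mu/2]&\le(2/\mu)^t\,\E(N'-\mu)^t+4^t\cdot6\nu D^t+(16^t+1)\cdot6\nu D^{2t}\\
 &\le2(4t/\mu)^{t/2}+18s^{-3}.
\end{align*}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
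Let $\mathcal S$ be the event that every bin holds at least $\mu/2$ marked rows. There are $T\le R\le s$ bins, so Step~4 gives $\Pr[\mathcal S]\ge1-\zeta\ge1/2$. A deterministic circuit of size $\poly(s)$ decides $\mathcal S$. Adding this test to $\Post$ shows that $(X\mid\mathcal S)\in\cC_{n,\poly(s)}$.

In the new list, mark the first $\mu/2$ positions whose rows were marked before. Conditioned on $\mathcal S$, the probability that a given position is marked and holds the value $y$ is at most
\[
 2\sum_{i\in[R]}\Pr[V_i=y,\ i\in\Gamma]\le4R\,2^{-\ell'},
\]
by \eqref{eq:decor} with $I=\{i\}$. So the list is a table with the stated parameters.
\end{proof}

\section{The extractors}\label{sec:final}

\subsection{Extraction from a single row}

Part (a) below follows Shaltiel's derivation of extractors from seed-extending generators \cite{Sha25a}. Part (b) reuses extracted bits as a seed, as in \cite{GRS06,Sha08}. We pass that seed through a generator, which lets us use universal hashing.

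\begin{lemma}\label{lem:one}
Consider a $(1,1,\ell,s)$-table for $X$ with $\ell\ge C_1\log s$. From $x$ and the row one can compute, in time $\poly(s)$,
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item a string $V\in\zo^{\ell'}$ with $\Pr[V=v]\le(1+1/s)2^{-\ell'}$ for all $v$;
\item for any $\ell'\le m\le n$, an $m$-bit string within distance $\frac12\sqrt{2^{m-\Hi(X)}+1/s}+1/s$ of uniform.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $V=K(Y_1)$, where $K:\zo^\ell\to\zo^{\ell'}$ is an $s'$-generator. The expression $2^\ell\Pr[Y_1=\sigma]\,\ind[w=v]$ is at most $s$. So \eqref{eq:transfer} gives
\[
 \Pr[V=v]\le(1+1/s')2^{-\ell'}+s2^{-\kappa\ell}\le(1+1/s)2^{-\ell'}.
\]

(b) Write $h_w=h_w^{m-\ell'}$ and
\[
 \phi(v,w)=2^{\ell'}\sum_{z\in\zo^{m-\ell'}}\max\bigl\{\Pr[V=v,\ h_w(X)=z],\ 2^{-m}\bigr\}.
\]
Then $\phi\le3$. Also $\phi$ is an expression of size $\poly(s)$: write $2^{-m}$ as $\Pr[U_m=0^m]$, take both probabilities over $(X,U_m)$, and maximize over a bit that chooses between them. Let $G:\zo^{\ell'}\to\zo^n$ be an $s''$-generator, where $s''=\poly(s)$ exceeds this size and $5s$. Output $O=(V,h_{G(V)}(X))$.

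Any distribution $\pi$ on $m$ bits satisfies $\sum_y\max\{\pi(y),2^{-m}\}=1+\SD(\pi,U_m)$. Hence
\[
 \E_v\phi(v,G(v))=1+\SD(O,U_m),\qquad \E_{v,w}\phi(v,w)=1+\E_w\SD\bigl((V,h_w(X)),U_m\bigr).
\]
By \eqref{eq:transfer} with $B=3$, the first quantity exceeds the second by at most $5/s''\le1/s$. Lemma~\ref{lem:lhl} and part (a) complete the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume $\delta\le1$. Let $t$ be the least even integer with
\[
 t\ge(\log n)^{\delta/2}+\frac{\log(1/\eps)}{\log\log n}.
\]
For large $n$ we have $t\le\log n$ and $1/\eps\le(\log n)^t\le n^{c+1}$.

\paragraph{Construction.}
Let $\ell_0=\lceil A\log n\rceil$, for a constant $A$ chosen below. The letter $R$ denotes the current number of rows.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Apply Lemma~\ref{lem:first} with $s=\lceil n^{3c}\rceil$ and row length $\ell_0$. This gives $R_0=\poly(n)$ rows.
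\item While $R>2\log^{16}n$, apply Lemma~\ref{lem:select}, with $D$ the least power of two that is at least $\max\{R^{8/t},\log^{16}n\}$.
\item While $R>1$, apply Lemma~\ref{lem:merge}.
\item Apply Lemma~\ref{lem:one}(b) with $m=\lfloor k-2\log(1/\eps)\rfloor$.
\end{enumerate}

\paragraph{The number of rounds.}
In each round of (ii) we have $D<R$, and either $D\le2\log^{16}n$ or $\log D\le(9/t)\log R$. Put $r_1=\lceil3/\delta\rceil$. Since $(9/t)^{r_1}\log R_0=o(1)$, step (ii) ends within $r_1$ rounds. Since $t^{34/\delta}\ge2\log^{16}n$, step (iii) ends within $\lceil34/\delta\rceil$ rounds.

\paragraph{Sizes and row lengths.}
In every round we use Lemma~\ref{lem:cb} with $2t$ tamperings, $L=2$ and $h=O(\log\log n)$. It applies when the row length $\ell\le\ell_0$ is at least $2\log n$. It gives $k_0=O(t\ell)$ and key length $n^{o(1)}$. So for large $n$ its running time is a polynomial in $n$ that does not depend on $A$. In step (ii) we also have
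\[
 (4D)^{2t}\le64^t\max\{R_0^{16},(\log n)^{32t}\}\le n^{O(1)}.
\]
Before each round, increase $s$ if necessary so that it exceeds these two bounds.

The number of rounds is bounded in terms of $\delta$. Hence all size parameters are at most $n^{d_0}$, for a constant $d_0$ that does not depend on $A$, and the extractor runs in polynomial time. Each round shrinks the rows by a fixed constant factor. We now choose $A$ so that every row length is at least $(C_1d_0+2)\log n$.

\paragraph{Failure probability and entropy.}
The marked fraction starts at $1/2$ and halves in each round of (ii). So $\mu\ge2^{-r_1}D$ in every such round, and therefore $4t/\mu\le D^{-1/2}$. In particular $t\le\mu$, and
\[
 \zeta\le2RD^{-t/4}+1/s\le2D^{-t/8}+1/s\le2(\log n)^{-2t}+n^{-3c}=o(\eps).
\]
Let $X\in\cC_{n,n^c}$ have $\Hi(X)\ge k$. Inductively, each table is a table for $X$ conditioned on an event of probability $1-o(\eps)$. This conditioned source has min-entropy at least $k-o(1)$. The table is $2t$-ready once the min-entropy is at least
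\[
 O(t\ell_0)=O\Bigl(A(\log n)^{1+\delta/2}+A\,\frac{\log n\cdot\log(1/\eps)}{\log\log n}\Bigr).
\]
The hypothesis on $k$ ensures this when $d$ and then $n$ are large. So all rounds apply.

\paragraph{The error.}
Let $X'$ be the conditioned source at step (iv). Then $\SD(X,X')=o(\eps)$ and $2^{m-\Hi(X')}\le(1+o(1))\eps^2$. Also $m=\omega(\log n)$, so $m\ge\ell'$. By Lemma~\ref{lem:one}(b) and $s\ge n^{3c}$, the output on $X'$ is within $(1/2+o(1))\eps$ of uniform. The output on $X$ is therefore within $\eps$ of uniform. \qed

\subsection{Proof of Theorem~\ref{thm:mult}}

Put $t=\lceil n^{\gamma/4}\rceil$ and $\ell_0=\lfloor k/n^{2\gamma/3}\rfloor$, so that $\ell_0\ge n^{\gamma/3}-1$. Apply Lemma~\ref{lem:first} with $s=\lceil n^c\rceil$ and row length $\ell_0$. Then apply Lemma~\ref{lem:merge} until one row remains. We start with $\poly(n)$ rows, so this takes a constant number of rounds. All sizes are therefore polynomial in $n$, and all row lengths are $\Omega(\ell_0)=\omega(\log n)$.

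In each round we use Lemma~\ref{lem:cb} with $L=t$ and $h=3$. It runs in polynomial time, and we increase $s$ to cover that time. Each table is $t$-ready, since the min-entropy required is $O(t^2\ell_0)=o(k)$.

No step conditions the source. So Lemma~\ref{lem:one}(a) applies to $X$ itself. It gives a string of length $q=\Omega(\ell_0)$ that takes each value with probability at most $(1+n^{-c})2^{-q}$. For large $n$ we have $q\ge k/n^\gamma$. Output the first $m=\lfloor k/n^\gamma\rfloor$ bits. Each output has probability at most $(1+n^{-c})2^{-m}\le e^{n^{-c}}2^{-m}$. \qed

\begin{thebibliography}{BCGSZ26}\small
\setlength{\itemsep}{0pt}
\bibitem[AASY16]{AASY16} B. Applebaum, S. Artemenko, R. Shaltiel and G. Yang. Incompressible functions, relative-error extractors, and the power of nondeterministic reductions. \emph{Computational Complexity}, 2016.
\bibitem[BCGSZ26]{BCGSZ26} M. Ball, E. Chattopadhyay, M. Gurumukhani, R. Shaltiel and Y. Zhao. Multiplicative and additive extractors for low entropy samplable sources under reduced assumptions. arXiv:2611.07829, 2026.
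\bibitem[BCGZ26]{BCGZ26} M. Ball, E. Chattopadhyay, M. Gurumukhani and Y. Zhao. Near optimal extractors for samplable sources under nondeterministic hardness. ECCC TR26-089, 2026.
\bibitem[BD25]{BD25} M. Ball and D. Dachman-Soled. Uniform black-box separations via non-malleable extractors. CRYPTO 2025.
\bibitem[BDL22]{BDL22} M. Ball, D. Dachman-Soled and J. Loss. (Nondeterministic) hardness vs.\ non-malleability. CRYPTO 2022.
\bibitem[BGDM23]{BGDM23} M. Ball, E. Goldin, D. Dachman-Soled and S. Mutreja. Extracting randomness from samplable distributions, revisited. FOCS 2023.
\bibitem[BSS25]{BSS25} M. Ball, R. Shaltiel and J. Silbak. Extractors for samplable distributions with low min-entropy. STOC 2025.
\bibitem[CGL20]{CGL20} E. Chattopadhyay, V. Goyal and X. Li. Nonmalleable extractors and codes, with their many tampered extensions. \emph{SIAM J. Comput.}, 2020.
\bibitem[CGL21]{CGL21} E. Chattopadhyay, J. Goodman and J.-J. Liao. Affine extractors for almost logarithmic entropy. FOCS 2021.
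\bibitem[CL16]{CL16} E. Chattopadhyay and X. Li. Explicit non-malleable extractors, multi-source extractors, and almost optimal privacy amplification protocols. FOCS 2016.
\bibitem[CS16]{CS16} G. Cohen and L. Schulman. Extractors for near logarithmic min-entropy. FOCS 2016.
\bibitem[DORS08]{DORS08} Y. Dodis, R. Ostrovsky, L. Reyzin and A. Smith. Fuzzy extractors: how to generate strong keys from biometrics and other noisy data. \emph{SIAM J. Comput.}, 2008.
\bibitem[DP07]{DP07} S. Dziembowski and K. Pietrzak. Intrusion-resilient secret sharing. FOCS 2007.
\bibitem[DS26]{DS26} A. Dermer and R. Shaltiel. Multiplicative pseudorandom generators for nondeterministic circuits. CCC 2026.
\bibitem[Fei99]{Fei99} U. Feige. Noncryptographic selection protocols. FOCS 1999.
\bibitem[GRS06]{GRS06} A. Gabizon, R. Raz and R. Shaltiel. Deterministic extractors for bit-fixing sources by obtaining an independent seed. \emph{SIAM J. Comput.}, 2006.
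\bibitem[GS86]{GS86} S. Goldwasser and M. Sipser. Private coins versus public coins in interactive proof systems. STOC 1986.
\bibitem[GUV09]{GUV09} V. Guruswami, C. Umans and S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. \emph{J. ACM}, 2009.
\bibitem[KS64]{KS64} W. Kautz and R. Singleton. Nonrandom binary superimposed codes. \emph{IEEE Trans. Inform. Theory}, 1964.
\bibitem[Li13]{Li13} X. Li. New independent source extractors with exponential improvement. STOC 2013.
\bibitem[Li17]{Li17} X. Li. Improved non-malleable extractors, non-malleable codes and independent source extractors. STOC 2017.
\bibitem[Li19]{Li19} X. Li. Non-malleable extractors and non-malleable codes: partially optimal constructions. CCC 2019.
\bibitem[OS26]{OS26} J. Oh and R. Shaltiel. Extractors for samplable distributions from the two-source extractor recipe. STOC 2026.
\bibitem[RT00]{RT00} J. Radhakrishnan and A. Ta-Shma. Bounds for dispersers, extractors, and depth-two superconcentrators. \emph{SIAM J. Discrete Math.}, 2000.
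\bibitem[Sha08]{Sha08} R. Shaltiel. How to get more mileage from randomness extractors. \emph{Random Structures \& Algorithms}, 2008.
\bibitem[Sha25a]{Sha25a} R. Shaltiel. Multiplicative extractors for samplable distributions. CCC 2025.
\bibitem[Sha25b]{Sha25b} R. Shaltiel. Extractors for samplable distributions with polynomially small min-entropy. FOCS 2025.
\bibitem[TV00]{TV00} L. Trevisan and S. Vadhan. Extracting randomness from samplable distributions. FOCS 2000.
\end{thebibliography}

\end{document}
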